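\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Loss of non-negative Ricci curvature]{A short proof that Ricci flow loses non-negative Ricci curvature on closed K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'aximo showed that, in every complex dimension above one, a closed K\"ahler manifold can lose non-negative Ricci curvature instantly under Ricci flow. We give a short elementary proof on the same manifolds. The initial metric is given by a single formula, its Ricci form is visibly non-negative, and the loss of sign follows because its scalar curvature has a non-degenerate local maximum along a curve tangent to the kernel of the Ricci form.
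\end{abstract}
\maketitle

\section{Introduction}

Most applications of Ricci flow begin with a curvature inequality that the flow keeps. On closed manifolds, Hamilton found two such inequalities in non-negative Ricci curvature in dimension three \cite{H1} and non-negative curvature operator in every dimension \cite{H2}. For K\"ahler metrics, Bando \cite{B} and Mok \cite{Mok} added non-negative bisectional curvature.

Non-negative Ricci curvature in higher dimensions is not on this list. Knopf \cite{K} gave complete non-compact K\"ahler counterexamples, and B\"ohm and Wilking \cite{BW} gave a closed one of real dimension twelve. M\'aximo \cite{M1} then compactified Knopf's examples and so reached closed K\"ahler surfaces. Later, Zhang \cite{Z} proved that the Ricci curvature has no uniform lower bound at a finite time singularity of the K\"ahler--Ricci flow where the volume stays positive, and M\'aximo \cite{M2} showed through singularity analysis that strictly positive Ricci curvature can be lost in dimension four. These two results concern the singular time rather than the first instant of the flow.

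The aim of this note is a simpler proof of the result of \cite{M1}. We say that a metric \emph{immediately acquires mixed Ricci curvature} if, at some fixed point, its Ricci flow has Ricci eigenvalues of both signs for all small $t>0$. Let $\F^n_k$ be the $\CP^1$-bundle over $\CP^{n-1}$ obtained by compactifying the fibres of $\mathcal O(-k)$.

\begin{theorem}[M\'aximo]\label{main}
Let $n\geq2$ and $1\leq k\leq n-1$. Then $\F^n_k$ carries K\"ahler metrics of non-negative Ricci curvature that immediately acquire mixed Ricci curvature.
\end{theorem}

The case $k=1$ contains both theorems of \cite{M1}, and general $k$ is the closing remark of that paper. Products with spheres give closed Riemannian examples in all real dimensions above four.

Like Knopf and M\'aximo, we use Calabi's ansatz \cite{C}, and the idea of making the Ricci form vanish in the fibre direction at the zero section is Knopf's. The proof in \cite{M1} joins two model ends by smoothing a corner, closes them up with Calabi's extension lemma, reduces the flow to a one-dimensional parabolic equation, and differentiates that equation. We need none of these steps. One explicit volume form supplies the metric for all $n$ and $k$. The flow enters only through the standard identity $\partial_t\rho=\ddb R$ between the Ricci form and the scalar curvature, so it suffices to look at $R$ on one fibre at time zero.

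\begin{remark}
The manifold $M_n$ of \cite{M1} is constructed there as $\F^n_1$, but is called $\CP^n$ blown up at two points. In fact $\F^n_1$ is the blow-up at \emph{one} point, as it is called in \cite{M2} for $n=2$. So that no reading of the statement is left open, we also settle the case of two points.
\end{remark}

\begin{theorem}\label{two}
Let $X_n$ be $\CP^n$ blown up at two distinct points. For $n=2,3$, it carries K\"ahler metrics of non-negative Ricci curvature that immediately acquire mixed Ricci curvature. For $n\geq4$, it carries no K\"ahler metric of non-negative Ricci curvature.
\end{theorem}

Section 2 writes down the metric and Section 3 proves Theorem \ref{main}. The only outside result they use is short-time existence of the flow. Section 4, which is a supplement and is not needed for Theorem \ref{main}, derives Theorem \ref{two} from Yau's theorem.

\section{An Explicit Metric of Non-Negative Ricci Curvature}

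We identify real $(1,1)$-forms with Hermitian forms. For a K\"ahler form $\omega=ig_{a\bar b}\,dz^a\wedge d\bar z^b$, the Ricci form is $\rho=-\ddb\log\det g$, and we put $R=\tr_\omega\rho$.

\subsection{Calabi's Ansatz}
Let $w:\F^n_k\to[0,\infty]$ be the squared norm of the standard Hermitian metric on $\mathcal O(-k)$, with zero section $S_0=\{w=0\}$ and section at infinity $S_\infty=\{w=\infty\}$. Let $\beta$ be the pull-back of the Fubini--Study form of $\CP^{n-1}$. Over each standard affine chart, with base coordinates $z$ and fibre coordinate $\xi$,
\[
w=h|\xi|^2,\qquad h=(1+|z|^2)^k,\qquad \beta=\ddb\log(1+|z|^2).
\]
Off $S_\infty$ there is a smooth form
\[
\sigma=\frac{i\,\partial w\wedge\bar\partial w}{w}=h\,i\eta\wedge\bar\eta,
\qquad \eta=d\xi+\xi\,\partial\log h .
\]
To a smooth function $f$ on $[0,\infty)$ we attach the form
\[
\omega_f=kf(w)\,\beta+f'(w)\,\sigma .
\]
Since $\ddb\log w=k\beta$ off the two sections, the chain rule gives
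\begin{equation}\label{chain}
\ddb F(w)=\omega_{wF'}
\end{equation}
there, and by continuity also on $S_0$ if $F$ is smooth at $0$. Solving $wF'=f$ on $(0,\infty)$ shows that every $\omega_f$ is closed.

In the coframe $(dz,\eta)$ the form $\omega_f$ is block diagonal, with blocks $kf\beta$ and $f'h$. Hence it is non-negative when $f,f'\geq0$ and positive when $f,f'>0$. The change from $(dz,d\xi)$ to this coframe has determinant one, and $\det(\beta_{a\bar b})=(1+|z|^2)^{-n}$, so the determinant of $\omega_f$ in the coordinates $(z,\xi)$ is
\begin{equation}\label{det}
(kf)^{n-1}f'\,(1+|z|^2)^{k-n}=\frac{k^{n-1}}{n}\,(f^n)'\,(1+|z|^2)^{k-n}.
\end{equation}

\subsection{The Metric}
Fix any $c>0$, and let $\omega=\omega_\varphi$, where
\begin{equation}\label{phi}
\varphi(w)^n=c+I(w),\qquad I(w)=\int_0^w\frac{du}{(1+u^3)^{2/3}} .
\end{equation}
As $\varphi,\varphi'>0$, this is a K\"ahler form off $S_\infty$.

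Near $S_\infty$ use $\zeta=1/\xi$ and $s=1/w=h^{-1}|\zeta|^2$. The substitution $u\mapsto1/u$ gives $I(w)=I(\infty)-I(s)$, so $\varphi$ is a smooth positive function of $s$ up to $s=0$. Moreover,
\[
\varphi'(w)\,\sigma=\frac{(1+s^3)^{-2/3}}{n\varphi^{n-1}}\;h^{-1}\,i\tilde\eta\wedge\bar{\tilde\eta},
\qquad \tilde\eta=d\zeta-\zeta\,\partial\log h .
\]
Thus $\omega$ is smooth and positive across $S_\infty$, and is a K\"ahler form on $\F^n_k$.

\subsection{Its Ricci Form}
By \eqref{det}, $\det g$ is a constant times $(1+|z|^2)^{k-n}(1+w^3)^{-2/3}$. So by \eqref{chain},
\begin{equation}\label{ricci}
\rho=(n-k)\beta+\frac23\,\ddb\log(1+w^3)=\omega_\psi,
\qquad \psi=\frac{n-k}{k}+\frac{2w^3}{1+w^3}.
\end{equation}
The function $\psi$ is positive and increasing. Hence $\rho\geq0$ off $S_\infty$, and by continuity everywhere.

\section{The First Instant of the Flow}

On a closed K\"ahler manifold, Ricci flow has a solution for a short time, smooth up to $t=0$. It remains K\"ahler and, after a constant rescaling of time, satisfies $\partial_t\omega=-\rho$; see \cite{H1,Cao}.

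\begin{lemma}\label{test}
Let $p$ be a point of a closed K\"ahler manifold at which $\rho$ has a positive eigenvalue. If a $(1,0)$-vector $v$ at $p$ satisfies
\[
\rho(v,\bar v)=0\qquad\text{and}\qquad(\ddb R)(v,\bar v)<0,
\]
then the metric immediately acquires mixed Ricci curvature at $p$.
\end{lemma}

\begin{proof}
Along the flow $\partial_t\log\det g=-R$, so $\partial_t\rho=\ddb R$. Thus $\rho(v,\bar v)<0$ for all small $t>0$, while the positive eigenvalue persists by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the metric \eqref{phi}, the point $p=\{z=0,\ \xi=0\}$ and $v=\partial/\partial\xi$. By \eqref{ricci}, $\rho=(n-k)\beta$ at $p$. This form is positive along $S_0$ and vanishes on $v$. Since $\psi=\psi(0)+O(w^3)$ and $\psi'=O(w^2)$, the block diagonal forms of $\omega_\varphi$ and $\omega_\psi$ give
\[
R=(n-1)\frac{\psi}{\varphi}+\frac{\psi'}{\varphi'}
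=\frac{(n-1)(n-k)}{k\,\varphi(w)}+O(w^2).
\]
As $\varphi'(0)>0$, we have $dR/dw<0$ at $w=0$. On the fibre through $p$ we have $w=|\xi|^2$, so
\[
(\ddb R)(v,\bar v)=\frac{dR}{dw}\bigg|_{w=0}<0,
\]
and Lemma \ref{test} applies.
\end{proof}

\begin{remark}
The integrand in \eqref{phi} is chosen for three properties. It is a smooth positive function of $1/u$ times $u^{-2}$ near infinity, which closes up the metric. Its logarithm is concave in $\log u$, which gives $\rho\geq0$. It is $1+O(u^3)$ near zero, which makes $\psi'/\varphi'$ negligible in $R$.
\end{remark}

\begin{remark}
It matters that we prescribe $\varphi^n$. Section 4 of the arXiv text of \cite{M1} keeps the two-dimensional profile $\varphi^2=c+2w$ near $S_0$ for all $n$. For $k=1$ this gives $\psi=n-1-(n-2)w/(c+2w)$, which decreases when $n\geq3$. The exponent there should therefore also be $n$.
\end{remark}

\section{Blowing Up Two Points}

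Here we use Yau's theorem \cite{Y}: on a closed K\"ahler manifold, every smooth closed real $(1,1)$-form in $2\pi c_1$ is the Ricci form of a K\"ahler metric in any given K\"ahler class. In place of an explicit formula for $R$, we use the fact that $R$ is large on a small exceptional divisor although its mean stays bounded.

\begin{proof}[Proof of Theorem \ref{two}]
Let $\pi:X_n\to\CP^n$ be the blow-up at $p_1,p_2$, with exceptional divisors $E_1,E_2$, and let $\pi_j:X_n\to\CP^{n-1}$ be the projection from $p_j$. Let $\alpha,\beta_1,\beta_2$ be the pull-backs of the Fubini--Study forms by $\pi,\pi_1,\pi_2$. Since $[\beta_j]=[\alpha]-2\pi[E_j]$ and $2\pi c_1=(n+1)[\alpha]-2\pi(n-1)[E_1+E_2]$,
\begin{equation}\label{c1}
2\pi c_1(X_n)=(n-1)[\beta_1]+(n-1)[\beta_2]+(3-n)[\alpha].
\end{equation}
The maps $\pi_1,\pi_2$ are constant on the proper transform of the line $p_1p_2$, so $c_1$ has degree $3-n$ on that curve. For $n\geq4$ this rules out a non-negative Ricci form.

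Now let $n\in\{2,3\}$. The Fubini--Study class of a projective space contains a smooth non-negative form vanishing near any given point. Indeed, in affine coordinates $y$ centred at the point, take $\ddb\chi(\log|y|^2)$, where $\chi$ is smooth, convex, constant near $-\infty$ and the identity near $+\infty$. Both $\pi$ and $\pi_2$ are constant on $E=E_1$. Pulling back such forms and using \eqref{c1}, we obtain $\rho\in2\pi c_1$ with
\[
\rho\geq0\ \text{ on }X_n,\qquad \rho=(n-1)\beta_1\ \text{ on }U=\pi^{-1}(B),
\]
where $B$ is a small ball about $p_1$ in affine coordinates $y$ with $\beta_1=\ddb\log|y|^2$. The lines through $p_1$ fibre $U$ into discs centred on $E$, and $\rho$ vanishes on each disc.

The map $(\pi,\pi_1,\pi_2)$ is an embedding, so $[\alpha+\varepsilon\beta_1+\varepsilon\beta_2]$ is a K\"ahler class for $\varepsilon>0$. Let $\omega_\varepsilon$ be a metric in this class with Ricci form $\rho$, and let $R_\varepsilon=\tr_{\omega_\varepsilon}\rho\geq0$. Metrics with the same Ricci form have proportional volume forms, so the probability measure $\mu=\omega_\varepsilon^n/\int\omega_\varepsilon^n$ does not depend on $\varepsilon$. The mean
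\begin{equation}\label{mean}
\int_{X_n}R_\varepsilon\,d\mu=n\,\frac{\int\rho\wedge\omega_\varepsilon^{n-1}}{\int\omega_\varepsilon^n}
\end{equation}
is cohomological, and it stays bounded as $\varepsilon\to0$ because $\int\alpha^n>0$.

On $E$, let $\nu$ be the probability measure proportional to $\beta_1^{n-1}$, and let $\lambda$ be the average of the eigenvalues of $\omega_\varepsilon|_E$ relative to $\beta_1|_E$. Since $[\omega_\varepsilon|_E]=\varepsilon[\beta_1|_E]$, we have $\int_E\lambda\,d\nu=\varepsilon$. At each point some eigenvalue is at most $\lambda$, and $\rho\geq0$, so $R_\varepsilon\geq(n-1)/\lambda$. Jensen's inequality gives
\[
\int_ER_\varepsilon\,d\nu\geq\frac{n-1}{\varepsilon}.
\]
Suppose $R_\varepsilon$ were subharmonic on every disc. Integrating the sub-mean value inequality against $\nu$, we would find that $\int_ER_\varepsilon\,d\nu$ is at most the Euclidean mean of $R_\varepsilon$ over $B$. The Euclidean volume form pulls back to a form bounded by a fixed multiple of $\mu$ on $U$, so this mean is at most a fixed multiple of \eqref{mean}. This is impossible for small $\varepsilon$.

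Hence, for every small $\varepsilon$, some vector $v$ tangent to one of the discs has $(\ddb R_\varepsilon)(v,\bar v)<0$. There $\rho(v,\bar v)=0$ and $\rho=(n-1)\beta_1\neq0$, so Lemma \ref{test} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B}
{\bf Bando, Shigetoshi.}
On the classification of three-dimensional compact K\"ahler manifolds of nonnegative bisectional curvature.
{\it J. Differential Geom.} {\bf 19} (1984), 283--297.

\bibitem{BW}
{\bf B\"ohm, Christoph; Wilking, Burkhard.}
Nonnegatively curved manifolds with finite fundamental groups admit metrics with positive Ricci curvature.
{\it Geom. Funct. Anal.} {\bf 17} (2007), 665--681.

\bibitem{C}
{\bf Calabi, Eugenio.}
Extremal K\"ahler metrics.
{\it Seminar on Differential Geometry}, 259--290, Ann. of Math. Stud. {\bf 102}, Princeton Univ. Press, 1982.

\bibitem{Cao}
{\bf Cao, Huai-Dong.}
Deformation of K\"ahler metrics to K\"ahler--Einstein metrics on compact K\"ahler manifolds.
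{\it Invent. Math.} {\bf 81} (1985), 359--372.

\bibitem{H1}
{\bf Hamilton, Richard S.}
Three-manifolds with positive Ricci curvature.
{\it J. Differential Geom.} {\bf 17} (1982), 255--306.

\bibitem{H2}
{\bf Hamilton, Richard S.}
Four-manifolds with positive curvature operator.
{\it J. Differential Geom.} {\bf 24} (1986), 153--179.

\bibitem{K}
{\bf Knopf, Dan.}
Positivity of Ricci curvature under the K\"ahler--Ricci flow.
{\it Commun. Contemp. Math.} {\bf 8} (2006), 123--133.

\bibitem{M1}
{\bf M\'aximo, Davi.}
Non-negative Ricci curvature on closed manifolds under Ricci flow.
{\it Proc. Amer. Math. Soc.} {\bf 139} (2011), 675--685. Our references are to the text of arXiv:0911.1827.

\bibitem{M2}
{\bf M\'aximo, Davi.}
On the blow-up of four dimensional Ricci flow singularities.
arXiv:1204.5967.

\bibitem{Mok}
{\bf Mok, Ngaiming.}
The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature.
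{\it J. Differential Geom.} {\bf 27} (1988), 179--214.

\bibitem{Y}
{\bf Yau, Shing-Tung.}
On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I.
{\it Comm. Pure Appl. Math.} {\bf 31} (1978), 339--411.

\bibitem{Z}
{\bf Zhang, Zhou.}
Ricci lower bound for K\"ahler--Ricci flow.
arXiv:1110.5954.

\end{thebibliography}

\end{document}
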